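\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\FP}{FP}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Monoids of type $\FP_2$ over free inverse monoids]{On homomorphisms from monoids of type $\FP_2$ to free inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when a homomorphism from a finitely generated monoid to a free inverse monoid, of any rank, factors through a finitely generated monoid of type left-$\FP_2$. This contains a criterion of Nyberg-Brodda for rank one. We also prove that if the domain is of type left- and right-$\FP_2$, then the homomorphism factors through a finitely presented monoid and takes only finitely many values on idempotents, whether or not these commute. Finally, we show that in rank at least two a finitely generated submonoid of type $\FP_2$ has finitely many idempotents, but need not be finitely presented.
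\end{abstract}

\maketitle

\noindent Schein \cite{Schein} showed that the free inverse monoid $\FF_r$ of rank $r\geq 1$ has no finite monoid presentation, and Gray \& Steinberg \cite{GS} showed that it even fails the weaker, homological, condition $\FP_2$. The same failure occurs in free regular $\star$-monoids \cite{NB24}. The most general result of this kind that we know of is due to Nyberg-Brodda \cite[Theorem~2.2]{NB26}. It concerns a finitely generated monoid $M$ with a homomorphism $\tau\colon M\to\FF_1$. If $M$ has pairs of commuting idempotents $e_i,f_i$ $(i\geq1)$, with $\tau(e_i)$ and $\tau(f_i)$ incomparable and the $\tau(e_i)$ pairwise distinct, then $M$ is neither left- nor right-$\FP_2$. Together with work of Cho \& Ru\v{s}kuc \cite{CR}, this shows that finite presentability, $\FP_2$, and having finitely many idempotents are equivalent for finitely generated submonoids of $\FF_1$.

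The hypothesis of that theorem is inherited by every finitely generated monoid through which $\tau$ factors, so it is an obstruction to \emph{factoring} $\tau$ through such a monoid of type $\FP_2$. In this article we find the complete obstruction, in every rank. A homomorphism $\tau\colon M\to\FF_r$ factors through a finitely generated monoid of type left-$\FP_2$ if and only if a certain distance between Munn trees is bounded on the pairs of elements of $M$ with a common right multiple (Theorem~\ref{Thm:one-sided}). It factors through a finitely generated monoid which is both left- and right-$\FP_2$ if and only if it factors through a finitely presented monoid (Theorem~\ref{Thm:two-sided}). It follows that $M$ fails $\FP_2$ on at least one side as soon as $\tau$ takes infinitely many values on idempotents (Corollary~\ref{Cor:idempotents}), with no assumption of commutativity or incomparability. In this generality one cannot conclude failure on both sides, nor drop finite generation (Examples~\ref{Ex:one-side} and~\ref{Ex:not-fg}). We also determine which of the equivalences for submonoids survive in higher rank (Corollary~\ref{Cor:submonoids}).

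The proofs use two explicit families of covers $U_N$ and $W_N$ of $\FF_r$. These act on contractible cube complexes, in a way modelled on the grid action of \cite{NB26}. Their construction imitates the approximation of wreath products of groups by graph-wreath products \cite{Cornulier,KM,GT}. The idea of exploiting $\FP_2$ through a perfect fundamental group also comes from group theory, cf.\ Bieri \& Strebel \cite{BS}.

\section{Background and setup}

\noindent Our general references are \cite{Lawson} for inverse monoids and \cite[Chapter~VIII]{Brown} for finiteness conditions on modules. We write $E(M)$ for the set of idempotents of a monoid $M$.

\subsection{Homological setup}\label{Subsec:hom}
A monoid $M$ is of type \emph{left-$\FP_n$} if the trivial left $\Z M$-module $\Z$ has a projective resolution which is finitely generated in degrees at most $n$. It is of type \emph{right-$\FP_n$} if $M^{\op}$ is of type left-$\FP_n$. All modules below are left modules.

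Let $M$ be generated by a finite set $A$, and write $u=_Mv$ if $u,v\in A^\ast$ represent the same element. The Cayley graph $\Gamma$ has vertex set $M$ and an edge $(m,a)$ from $m$ to $ma$ for each $m\in M$ and $a\in A$. Its chain complex is the beginning of a free resolution of $\Z$. Hence $M$ is of type left-$\FP_2$ if and only if the module $K_A=H_1(\Gamma)$ is finitely generated \cite[VIII.4.3]{Brown}.

For $w\in A^\ast$, let $p_w$ be the $1$-chain of the path from $1$ labelled by $w$. The \emph{cycle} of a relation $u=_Mv$ is $p_u-p_v$. These cycles span $K_A$. Indeed, choose a word $w_m$ for each $m\in M$. Modulo cycles of relations, the edge $(m,a)=p_{w_ma}-p_{w_m}$ equals $p_{w_{ma}}-p_{w_m}$, and these differences sum to zero over any element of $K_A$. Since $p_{wuw'}-p_{wvw'}=w(p_u-p_v)$ when $u=_Mv$, the cycles of any set of defining relations generate $K_A$ as a module. In particular, finitely presented monoids are left- and right-$\FP_2$.

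\subsection{The free inverse monoid and gaps}\label{Subsec:fim}
Let $X$ be a set of finite size $r\geq1$, and put $Y=X\cup X^{-1}$. Nothing is lost by taking $r$ finite, since our domains are finitely generated. We regard the free group $G$ on $X$ as the vertex set of its Cayley tree, with metric $d$, and identify subtrees with their vertex sets. A word $w\in Y^\ast$ labels a walk in this tree starting at $1$. Let $\overline w$ be its endpoint and $T(w)$ the set of vertices it visits. By Munn's theorem \cite{Munn}, $u=v$ in $\FF_r$ if and only if $T(u)=T(v)$ and $\overline u=\overline v$. Thus each $s\in\FF_r$ has a \emph{Munn tree} $T(s)$ and an endpoint $\overline s$, and $s$ is idempotent exactly when $\overline s=1$.

The \emph{level} $\lambda(s)$ is the diameter of $T(s)$. There are only finitely many elements of each level. The \emph{gap} between $s,s'\in\FF_r$ is
\[
\gamma(s,s')=\max\{\,d(g,h)\mid g\in T(s)\setminus T(s'),\ h\in T(s')\setminus T(s)\,\},
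\]
taken to be $0$ if one tree contains the other. If $e,f$ are incomparable idempotents of $\FF_1$, then $\gamma(e,f)=\lambda(ef)$.

A homomorphism $\tau\colon M\to\FF_r$ has a dual $\tau^{\op}\colon M^{\op}\to\FF_r$, given by $m\mapsto\tau(m)^{-1}$. It agrees with $\tau$ on idempotents.

\subsection{Traces and records}\label{Subsec:records}
Fix $N\geq1$. Call $g,h\in G$ \emph{close} if $d(g,h)\leq N$, and \emph{far} otherwise. A \emph{sequence} is a word over the alphabet $\{[g]\mid g\in G\}$, and ${}^g\alpha$ denotes the left translate of a sequence $\alpha$ by $g$. Let $\T$ be the monoid of sequences modulo the relations $[g][h]=[h][g]$ for close $g,h$. Its elements are called \emph{traces}. We use three standard facts about trace monoids, see \cite[Chapter~1]{Diekert}.
\begin{itemize}
\item[(T1)] $\T$ is cancellative.
\item[(T2)] For $g,h$ equal or far, let $\theta_{g,h}\colon\T\to\{[g],[h]\}^\ast$ erase all other letters. These homomorphisms separate the elements of $\T$.
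\item[(T3)] If $z_1[g]=z_2[h]$ with $g\neq h$, then $g,h$ are close, and $z_1=z_0[h]$ and $z_2=z_0[g]$ for some $z_0\in\T$.
\end{itemize}

We carry out two constructions at once, referred to as cases $U$ and $W$. In each we define a quotient $B$ of $\T$, and a finite set $D(\alpha)\subseteq G$ for each sequence $\alpha$.
\begin{itemize}
\item[($U$)] $B$ is obtained by imposing $[g]\beta[g]=[g]\beta$ for all $g\in G$ and all sequences $\beta$. The set $D(\alpha)$ consists of all vertices occurring in $\alpha$.
\item[($W$)] $B$ is obtained by imposing $[g][g]=[g]$ for all $g\in G$. The set $D(\alpha)$ consists of those $g$ which have an occurrence in $\alpha$ followed only by vertices close to $g$.
\end{itemize}
The first monoid is a free partially commutative left regular band in the sense of Margolis, Saliola \& Steinberg \cite{MSS}, and the second is a right-angled $0$-Hecke monoid. In both cases, applying a defining relation of $B$ to $\alpha$ does not change $D(\alpha)$, and
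\begin{equation}\label{Eq:absorb}
g\in D(\alpha)\iff \alpha[g]=\alpha\text{ in }B.
\end{equation}
In case $W$ the set $D(\alpha)$ has diameter at most $N$. Directly from the definitions,
\begin{equation}\label{Eq:update}
D(\alpha[g])=\begin{cases}\{g\}\cup D(\alpha)&\text{in case }U,\\ \{g\}\cup\{h\in D(\alpha)\mid d(g,h)\leq N\}&\text{in case }W.\end{cases}
\end{equation}

For $z\in\T$, put $z\ast[g]=z$ if $g\in D(z)$, and $z\ast[g]=z[g]$ otherwise. Reading from left to right extends this to a right action of sequences on $\T$. The \emph{record} $\rho(\alpha)$ is the result of letting $\alpha$ act on the empty trace.

\begin{lemma}\label{Lem:record}
Every sequence is equal in $B$ to its record, and two sequences are equal in $B$ if and only if they have the same record. If $z[g]$ is a record, then $\rho(z)=z$ and $g\notin D(z)$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Eq:absorb}. For the second, it remains to check that the action respects the relations of $B$. If $g\neq h$ are close, then by \eqref{Eq:update} we have $h\in D(z\ast[g])$ if and only if $h\in D(z)$. Hence $z\ast[g][h]=z\ast[h][g]$. Moreover $g\in D(z\ast[g])$, and in case $U$ we have $g\in D(z\ast[g]\beta)$ for all $\beta$, which gives the remaining relations. It follows that a record is its own record. So if $z[g]$ is a record, then no letter is discarded when it is read, which is the last claim.
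\end{proof}

\subsection{Two families of covers}
For $w\in Y^\ast$, let $\omega(w)$ be the sequence of the $|w|+1$ successive vertices of its walk. We abbreviate $\rho(\omega(w))$ and $D(\omega(w))$ to $\rho(w)$ and $D(w)$. In $B$ we have $\omega(uv)=\omega(u)\,{}^{\overline u}\omega(v)$. By Lemma~\ref{Lem:record}, the condition
\[
\rho(u)=\rho(v)\quad\text{and}\quad\overline u=\overline v
\]
therefore defines a congruence on $Y^\ast$. We denote the quotient by $U_N$ or $W_N$ according to the case, and write $S_N$ for either. The vertices occurring in $\rho(w)$ are those of $T(w)$, so there is a natural surjection $\pi\colon S_N\to\FF_r$. A homomorphism to $\FF_r$ \emph{lifts to $S_N$} if it factors through $\pi$.

\begin{lemma}\label{Lem:covers}
Let $u,v\in Y^\ast$ be equal in $\FF_r$.
\begin{enumerate}
\item If $\lambda(u)\leq N$, then $u=v$ in $S_N$.
\item We have $u=v$ in $U_N$ if and only if any two far vertices of $T(u)$ receive their first visits in the same order from $u$ as from $v$.
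\item If $u=v$ in $W_N$, then $u^{-1}=v^{-1}$ in $W_N$. Hence $W_N\cong W_N^{\op}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $\omega(u)$ and $\omega(v)$ are products of the same set of commuting idempotents of $B$. In case $U$ the record lists the vertices in order of first visit, so (2) follows from (T2). Finally, $\omega(u^{-1})$ is the reverse of $\omega(u)$ translated by $\overline u^{-1}$. In case $W$ the relations of $B$ are invariant under reversal and translation, which gives (3).
\end{proof}

\section{An exact condition for factoring through $\FP_2$}

\subsection{The cube complex}\label{Subsec:cubes}
Let $\cZ=\{\rho(w)\mid w\in Y^\ast\}$ be the set of records of walks. An \emph{exit} of $z\in\cZ$ is a vertex $g\notin D(z)$ adjacent to some vertex $g^-\in D(z)$. By the next lemma $D(z)$ is a subtree, so $g^-$ is unique.

\begin{lemma}\label{Lem:exits}\leavevmode
\begin{enumerate}
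\item For $w\in Y^\ast$, the set $D(w)$ is a subtree containing $\overline w$. If $w$ is non-empty, then it also contains the preceding vertex of the walk.
\item The map $w\mapsto(\rho(w),\overline w)$ identifies $S_N$ with $\{(z,t)\mid z\in\cZ,\ t\in D(z)\}$.
\item For $z\in\cZ$, we have $z[g]\in\cZ$ if and only if $g$ is an exit of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{Eq:update} by induction on $|w|$, since $N\geq1$ and a non-empty intersection of a subtree with a ball is a subtree. A walk with record $z$ can thus be prolonged inside $D(z)$ to any vertex of $D(z)$, and this does not change its record. This proves (2). If $g$ is an exit, then prolonging to $g^-$ and stepping to $g$ gives the record $z[g]$. Conversely, let $z[g]\in\cZ$. Then $g\notin D(z)$ by Lemma~\ref{Lem:record}. By (1), $D(z[g])$ is a subtree with at least two vertices. It contains $g$ and lies in $D(z)\cup\{g\}$, so $g$ is an exit.
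\end{proof}

\begin{lemma}\label{Lem:diamond}
Let $z\in\T$, and let $g\neq h$ be close. If $z[g],z[h]\in\cZ$, then $z\in\cZ$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:record}, $\rho(z)=z$ and $h\notin D(z)$, so $h\notin D(z[g])$. Let $H$ be the component of $G\setminus\{h\}$ containing the subtree $D(z[g])$. In particular $g\in H$. Choose walks $\alpha_g,\alpha_h$ from $1$, written as sequences, with records $z[g],z[h]$. Then $\alpha_g$ ends in $H$. We will erase some letters $[h]$ from $\alpha_h$ to obtain a sequence $\alpha'$ with record $z$.

In case $U$, the walk $\alpha_g$ never visits $h$, and so lies entirely in $H$. Hence $1\in H$, and $\alpha_h$ lies in $H\cup\{h\}$. Let $\alpha'$ be obtained by erasing every $[h]$ from $\alpha_h$. Erasing $[h]$ induces an endomorphism of $B$ which takes $z[h]$ to $z$, so $\rho(\alpha')=z$.

In case $W$, let $H_0$ be the set of vertices of $H$ which are far from $h$, and let $O=G\setminus(H\cup\{h\})$. Call a sequence \emph{good} if every occurrence in it of a vertex of $O$ is followed, at some later point, by a vertex of $H_0$. Every vertex of $O$ is far from every vertex of $H_0$, so goodness depends only on the element of $B$ represented. If $\alpha_g$ has a vertex outside $H$, then the last such vertex is $h$, and this is followed at some point by a vertex of $H_0$ because $h\notin D(\alpha_g)$. Thus $z[g]$ is good. Since $g,h\notin O\cup H_0$, so are $z[h]$ and $\alpha_h$.

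If $\alpha_h$ visits $H_0$, let $\alpha$ be its prefix ending with the last such visit. Otherwise $\alpha_g$ does not visit $H_0$ either, and so lies in $H$ by the previous paragraph. In that event $1\in H$, and we let $\alpha=[1]$. Either way $\alpha_h=\alpha\beta$, where $\alpha$ ends in $H$, $h\notin D(\alpha)$, and every vertex of $\beta$ lies in $H\cup\{h\}$ and is close to $h$. Obtain $\beta'$ by erasing every $[h]$ from $\beta$, and put $\alpha'=\alpha\beta'$. Then $h\notin D(\alpha')$, and $\alpha'[h]=\alpha_h[h]=z[h]$ in $B$. Taking records gives $\rho(\alpha')[h]=z[h]$, so $\rho(\alpha')=z$ by (T1).

In both cases, each erased letter was immediately preceded by the unique neighbour of $h$ in $H$, and was immediately followed by that neighbour or by nothing. Contracting the resulting repetitions turns $\alpha'$ into a walk from $1$ with the same record.
\end{proof}

A \emph{cube} is a pair $(z,I)$, where $z\in\cZ$ and $I$ is a set of pairwise close exits of $z$. For $J\subseteq I$ we write $z[J]=z\prod_{g\in J}[g]$, and we call $z[I]$ the \emph{top} of the cube. If $g\neq h$ lie in $I$, then the geodesic from $g$ to $h$ passes through $g^-$ and $h^-$ and has all its interior vertices in $D(z)$. These interior vertices are close to $g$, so they lie in $D(z[g])$, and $h$ is an exit of $z[g]$. By induction, $(z[J],J')$ is a cube whenever $J,J'$ are disjoint subsets of $I$.

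We may therefore form a cube complex $\cQ$ with vertex set $\cZ$, having one cell $[0,1]^I$ for each cube $(z,I)$, whose faces are the cubes $(z[J],J')$. Formally setting $r=1$ and $N=\infty$ gives the grid of \cite{NB26}. The next proof is a simple instance of the Morse theory of \cite{BB}.

\begin{lemma}\label{Lem:contractible}
For $z\in\cZ$, let $L(z)$ be the set of $g\in G$ such that $z=z'[g]$ for some $z'\in\cZ$. For each $I\subseteq L(z)$ there is a unique cube $(z_I,I)$ with top $z$, and there are no other cubes with top $z$. The complex $\cQ$ is contractible.
\end{lemma}
\begin{proof}
By (T3) and (T1), the elements of $L(z)$ are pairwise close, and for each $I\subseteq L(z)$ there is a unique trace $z_I$ with $z=z_I[I]$. If $|I|\leq1$, then $z_I\in\cZ$ by definition. Since $z_I[g]=z_{I\setminus\{g\}}$ for $g\in I$, Lemma~\ref{Lem:diamond} and induction give $z_I\in\cZ$ for all $I$. By Lemma~\ref{Lem:exits}(3), $(z_I,I)$ is a cube. Conversely, if $(z',I)$ is a cube with top $z$, then its vertices $z'[I\setminus\{g\}]$ show that $I\subseteq L(z)$.

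Let $\cQ_n$ be the union of the cubes whose top has length at most $n$. Then $\cQ_1$ is the single vertex $[1]$. If $z\neq[1]$, then $L(z)$ contains the last vertex to be recorded by any walk with record $z$, and so is non-empty. Thus, for $n\geq2$, the complex $\cQ_n$ arises from $\cQ_{n-1}$ by attaching one cube of positive dimension for each $z$ of length $n$, along the union of its faces not containing $z$. Hence $\cQ_n$ deformation retracts onto $\cQ_{n-1}$, and $\cQ$ is contractible.
\end{proof}

\subsection{The cube action}
The monoid $S_N$ acts on the left of $\cZ$. For $s=(z_0,t_0)$ we put $s\cdot z=\rho(z_0\,{}^{t_0}z)$, so that the multiplication of $S_N$ reads $s(z,t)=(s\cdot z,t_0t)$. By \eqref{Eq:absorb},
\begin{equation}\label{Eq:monotone}
t_0D(z)\subseteq D(s\cdot z).
\end{equation}
Given a cube $(z,I)$, let $I'=\{g\in I\mid t_0g\notin D(s\cdot z)\}$. Then $(s\cdot z,t_0I')$ is a cube by \eqref{Eq:monotone}, and \eqref{Eq:update} gives
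\[
s\cdot(z[J])=(s\cdot z)[t_0(J\cap I')]\qquad(J\subseteq I).
\]
The action of $s$ on vertices therefore extends over each cube as a coordinate projection. These extensions are affine on cubes, hence determined by the vertex maps, and so they define a cellular action on $\cQ$. On cellular chains, $s$ sends $(z,I)$ to $(s\cdot z,t_0I)$, with the translated orientation, if $I'=I$, and to $0$ otherwise.

\begin{proposition}\label{Prop:FPinfty}
The monoid $U_N$ is of type left-$\FP_\infty$, and $W_N$ is of type left- and right-$\FP_\infty$.
\end{proposition}
\begin{proof}
Write $S=S_N$. By Lemma~\ref{Lem:covers}(3), it suffices to show that $S$ is of type left-$\FP_\infty$. For $g\in G$, regarded as a reduced word, let $e_g\in S$ be represented by $gg^{-1}$. As $D(z)$ is a subtree containing $t$, we have
\begin{equation}\label{Eq:eg}
(z,t)e_g=(z,t)\iff tg\in D(z).
\end{equation}

We first show that $C_k(\cQ)$ is finitely generated and projective for $k\geq1$. The \emph{shape} of a $k$-cube $(z,I)$ is the pair $(I,P)$, where $P\subseteq D(z)$ is the smallest subtree containing $g^-$ for all $g\in I$. The subtree $I\cup P$ is an edge if $k=1$, and is the convex hull of $I$ otherwise, so it has diameter at most $N$. Hence there are finitely many shapes up to translation. The action either kills a cube or translates its shape, so $C_k(\cQ)$ is a finite direct sum of submodules, one for each translation class.

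Let $C$ be one of these summands. Translate one of its shapes to a pair $(I,P)$ with $1\in P$, and order $I$ so as to fix orientations. By Lemma~\ref{Lem:covers}(1), the $e_g$ with $g\in I\cup P$ are commuting idempotents. Put $e=\prod_{g\in P}e_g$, so that $Se=\{(z,t)\mid tP\subseteq D(z)\}$ by \eqref{Eq:eg}. Define
\[
\Z Se\to C,\qquad (z,t)\mapsto\begin{cases}(z,tI)&\text{if }tI\cap D(z)=\varnothing,\\0&\text{otherwise.}\end{cases}
\]
This is a module homomorphism by \eqref{Eq:monotone} and the description of the action. Since $G$ is torsion-free, it acts freely on its non-empty finite subsets, so every cube of $C$ is the image of exactly one element of $Se$. The map is thus surjective, and by \eqref{Eq:eg} its kernel is $\sum_{g\in I}\Z See_g$. Consequently
\[
C\cong \Z S\,e\prod_{g\in I}(1-e_g),
\]
a left ideal generated by an idempotent. So $C$ is finitely generated and projective.

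For $k=0$, consider the sequence
\[
0\to\bigoplus_{x\in X}\Z Se_x\to\Z S\to C_0(\cQ)\to0,
\]
where the summand $\Z Se_x$ is mapped by right multiplication by $x-1$, and $(z,t)\in S$ is mapped to $z$. By \eqref{Eq:eg}, this is the direct sum over $z\in\cZ$ of the augmented chain complexes of the trees $D(z)$, and so it is exact. Each $e_x$ is idempotent, so the module $C_0(\cQ)$ is of type $\FP_\infty$. By Lemma~\ref{Lem:contractible}, the kernel of $C_0(\cQ)\to\Z$ is resolved by the $C_k(\cQ)$ with $k\geq1$, and is also of type $\FP_\infty$. Hence so is the quotient $\Z$.
\end{proof}

\subsection{Squares give a finite presentation}
We next identify $W_N$ as a truncation of $\FF_r$.

\begin{proposition}\label{Prop:presentation}
The monoid $W_N$ is defined, on the generators $Y$, by the relations $u=v$ of $\FF_r$ with $\lambda(u)\leq N$. It is finitely presented.
\end{proposition}
\begin{proof}
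Let $\approx$ be the congruence generated by these relations. Choose a word $w_s$ for each of the finitely many $s\in\FF_r$ of level at most $N$, with $w_1$ empty. Passing to a prefix does not increase the level, so $\approx$ is generated by the finitely many relations $w_sy=w_{sy}$ with $y\in Y$ and $\lambda(sy)\leq N$. By Lemma~\ref{Lem:covers}(1), it remains to prove that words which are equal in $W_N$ are $\approx$-equivalent.

We first claim that $wc\approx w$ whenever $c$ labels a closed walk at $\overline w$ inside $D(w)$. If $w$ is empty, then so is $c$. Otherwise write $w=w'y$ with $y\in Y$. The subtree $D'=D(w')\cap D(w)$ contains $\overline{w'}$, and $D(w)=D'\cup\{\overline w\}$. Let $c'$ label a closed walk at $\overline{w'}$ visiting exactly $D'$. By induction on length, $w'c'\approx w'$. Read from $\overline{w'}$, the words $c'yc$ and $c'y$ both visit exactly $D(w)$ and end at $\overline w$. As $D(w)$ has diameter at most $N$, they are equivalent, and
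\[
wc\approx w'c'yc\approx w'c'y\approx w.
\]
This proves the claim. It follows that if $c_1,c_2$ label walks from $\overline w$ inside $D(w)$ with the same endpoint, then
\begin{equation}\label{Eq:inside}
wc_1\approx wc_1c_1^{-1}c_2\approx wc_2.
\end{equation}

We now show, by induction on the length of $z$, that all words representing $(z,t)\in W_N$ are equivalent. Only the empty word has record $[1]$. For any other $z$, a word $u$ representing $(z,t)$ factors as $u'yc$, where $y\in Y$ and $u'y$ is the shortest prefix with record $z$. We say that $u$ \emph{enters at} the vertex $g=\overline{u'y}\in L(z)$. Here $u'$ has record $z_{\{g\}}$ and ends at the neighbour of $g$ in $D(z_{\{g\}})$, while $c$ labels a walk from $g$ to $t$ inside $D(z)$. By induction and \eqref{Eq:inside}, all representatives of $(z,t)$ which enter at $g$ are equivalent.

Finally, let $g\neq h$ lie in $L(z)$. By Lemma~\ref{Lem:contractible} there is a square $(z_0,\{g,h\})$ with top $z$. Let $w$ represent $(z_0,g^-)$. Let $c_g$ and $c_h$ label the walks from $g^-$ along a geodesic to $g$ and to $h$, respectively, and back. Both lie in the geodesic from $g$ to $h$, so $c_gc_h\approx c_hc_g$. The interior vertices of that geodesic lie in $D(z')$ for all four vertices $z'$ of the square. So if $c$ labels a walk from $g^-$ to $t$ inside $D(z)$, then the equivalent words $wc_hc_gc$ and $wc_gc_hc$ represent $(z,t)$, and enter at $g$ and at $h$ respectively. This completes the induction.
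\end{proof}

\subsection{Finitely many cycles give a lift}
Let $M$ be generated by a finite set $A$, and let $\tau\colon M\to\FF_r$ be a homomorphism. Choose a word $\widehat a\in Y^\ast$ representing $\tau(a)$ for each $a\in A$, and extend this to a homomorphism $w\mapsto\widehat w$ from $A^\ast$ to $Y^\ast$. The next lemma is where homological finiteness enters.

\begin{lemma}\label{Lem:key}
Let $R$ be a set of relations of $M$ whose cycles generate $K_A$, and suppose that $\lambda(\widehat u)\leq N$ for all $(u,v)\in R$. Suppose also that $D(\widehat w)$ depends only on the element of $M$ represented by $w\in A^\ast$. Then $u=_Mv$ implies $\widehat u=\widehat v$ in $S_N$.
\end{lemma}
\begin{proof}
By \eqref{Eq:update}, the letters appended to a trace $z$ when a sequence $\beta$ acts on it depend only on $\beta$ and $D(z)$. If $w$ represents $m$, then both $D(\widehat w)$ and the endpoint of $\widehat w$ depend only on $m$. We can therefore label each edge $(m,a)$ of $\Gamma$ by a trace $\ell(m,a)$ such that $\rho(\widehat{wa})=\rho(\widehat w)\ell(m,a)$ for \emph{every} word $w$ representing $m$. Let $\ell(m,u)$ be the product of these traces along the path from $m$ spelling $u\in A^\ast$. Then
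\[
\rho(\widehat{wu})=\rho(\widehat w)\,\ell(m,u).
\]
If $(u,v)\in R$, then $\widehat{wu}=\widehat{wv}$ in $S_N$ by Lemma~\ref{Lem:covers}(1). Hence $\ell(m,u)=\ell(m,v)$ for all $m\in M$, by (T1).

Form a $2$-complex $\Gamma_R$ from $\Gamma$ by attaching, for each $m\in M$ and $(u,v)\in R$, a cell bounded by the two paths from $m$ spelling $u$ and $v$. This cell has boundary $m(p_u-p_v)$, so $H_1(\Gamma_R)=0$. As $\Gamma_R$ is connected, its fundamental group is perfect.

Let $\theta$ be one of the homomorphisms in (T2), regarded as taking values in a free group. The edge labelling $\theta\circ\ell$ has trivial product around every $2$-cell, so it induces a homomorphism from the fundamental group of $\Gamma_R$ to that free group. Its image is both free and perfect, and hence trivial. Now let $u=_Mv$ be arbitrary. The paths from $1$ spelling $u$ and $v$ have the same endpoint, so $\theta(\ell(1,u))=\theta(\ell(1,v))$. Since this holds for every $\theta$, we get $\ell(1,u)=\ell(1,v)$, and so $\rho(\widehat u)=\rho(\widehat v)$. The endpoints of $\widehat u$ and $\widehat v$ agree because these words are equal in $\FF_r$.
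\end{proof}

\begin{proposition}\label{Prop:lift}
If $M$ is of type left-$\FP_2$, then $a\mapsto\widehat a$ defines a lift of $\tau$ to $U_N$ for all large $N$. If $M$ is of type left- and right-$\FP_2$, then it defines a lift to $W_N$ for all large $N$.
\end{proposition}
\begin{proof}
By \S\ref{Subsec:hom} we may take $R$ finite in Lemma~\ref{Lem:key}, so its first hypothesis holds for large $N$. In case $U$ the second is automatic, as $D(\widehat w)$ is the Munn tree of $\tau(w)$. This proves the first statement.

Suppose that $M$ is also of type right-$\FP_2$. Apply the first statement to $M^{\op}$, $\tau^{\op}$ and the words $\widehat a^{-1}$. For large $N$, it shows that $u=_Mv$ implies $\widehat u^{-1}=\widehat v^{-1}$ in $U_N$. By Lemma~\ref{Lem:covers}(2), any two far vertices of $T(\widehat u)$ then receive their \emph{last} visits in the same order from $\widehat u$ as from $\widehat v$. In case $W$, the set $D(\widehat u)$ consists of those $g\in T(\widehat u)$ whose last visit is later than that of every vertex of $T(\widehat u)$ far from $g$. Hence $D(\widehat u)=D(\widehat v)$, and Lemma~\ref{Lem:key} applies in case $W$.
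\end{proof}

\subsection{Criteria for factoring through $\FP_2$}
Our two main theorems now follow. The first has a right-handed version, obtained by applying it to $\tau^{\op}$.

\begin{theorem}\label{Thm:one-sided}
Let $M$ be a finitely generated monoid, and let $\tau\colon M\to\FF_r$ be a homomorphism, where $r\geq1$. The following are equivalent:
\begin{enumerate}
\item $\tau$ factors through a finitely generated monoid of type left-$\FP_2$;
\item $\tau$ factors through a finitely generated monoid of type left-$\FP_\infty$;
\item $\tau$ lifts to $U_N$ for some $N$;
\item the gaps $\gamma(\tau(m),\tau(n))$, for $m,n\in M$ with $mM\cap nM\neq\varnothing$, are bounded.
\end{enumerate}
In particular, if these gaps are unbounded, then $M$ is not of type left-$\FP_2$.
\end{theorem}
\begin{proof}
For (1)$\implies$(3), apply Proposition~\ref{Prop:lift} to the intermediate monoid. Proposition~\ref{Prop:FPinfty} gives (3)$\implies$(2), and (2)$\implies$(1) is trivial.

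Assume (3), and let $mM\cap nM\neq\varnothing$. Then there is a relation $uu'=vv'$ in $U_N$ in which the words $u,v$ represent $\tau(m),\tau(n)$. Let $g\in T(u)\setminus T(v)$ and $h\in T(v)\setminus T(u)$. The word $uu'$ reaches $g$ before $h$, whereas $vv'$ reaches $h$ before $g$. By Lemma~\ref{Lem:covers}(2), $d(g,h)\leq N$. This proves (4).

Assume (4), and let $N\geq1$ bound both the gaps and the levels $\lambda(\widehat a)$ for $a\in A$. Suppose that $u=_Mv$ but $\widehat u\neq\widehat v$ in $U_N$. Then there are far vertices $g,h$ such that $\widehat u$ reaches $g$ first and $\widehat v$ reaches $h$ first. Let $u_0$ be the shortest prefix of $u$ with $g\in T(\widehat{u_0})$. Then $h\notin T(\widehat{u_0})$, since the part of the walk coming from a single letter of $A$ cannot visit both $g$ and $h$. Likewise $v$ has a prefix $v_0$ such that $T(\widehat{v_0})$ contains $h$ but not $g$. The elements represented by $u_0$ and $v_0$ have a common right multiple, and their images have gap greater than $N$. This contradiction proves (3).
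\end{proof}

\begin{theorem}\label{Thm:two-sided}
Let $M$ be a finitely generated monoid, and let $\tau\colon M\to\FF_r$ be a homomorphism, where $r\geq1$. The following are equivalent:
\begin{enumerate}
\item $\tau$ factors through a finitely generated monoid of type left- and right-$\FP_2$;
\item $\tau$ factors through a finitely presented monoid;
\item $\tau$ factors through a finitely presented monoid of type left- and right-$\FP_\infty$;
\item $\tau$ lifts to $W_N$ for some $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{Prop:lift} gives (1)$\implies$(4), and Propositions~\ref{Prop:FPinfty} and~\ref{Prop:presentation} give (4)$\implies$(3). The implications (3)$\implies$(2)$\implies$(1) are clear from \S\ref{Subsec:hom}.
\end{proof}

Commuting idempotents have a common multiple on each side, and in rank one the gap between incomparable idempotents is the level of their product. Thus \cite[Theorem~2.2]{NB26} is a special case of (1)$\implies$(4) in Theorem~\ref{Thm:one-sided}, applied to $\tau$ and $\tau^{\op}$. We can now do without pairs of idempotents altogether.

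\begin{corollary}\label{Cor:idempotents}
Let $M$ be a finitely generated monoid, and let $\tau\colon M\to\FF_r$ be a homomorphism such that $\tau(E(M))$ is infinite.
\begin{enumerate}
\item $M$ is not both of type left-$\FP_2$ and of type right-$\FP_2$.
\item If any two idempotents of $M$ have a common right multiple, then $M$ is not of type left-$\FP_2$. If the idempotents of $M$ commute, then $M$ is of neither type.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $w$ represents an idempotent of $W_N$, then $\overline w=1$ and $\rho(ww)=\rho(w)$. Hence $T(w)\subseteq D(w)$, and so $\lambda(w)\leq N$. Thus $\pi(E(W_N))$ is finite, so $\tau$ lifts to no $W_N$, and Theorem~\ref{Thm:two-sided} applies.

(2) Let $c=\max_{a\in A}\lambda(\widehat a)$. Take $e\in E(M)$ such that $T=T(\tau(e))$ has large diameter $n$. If $e=mm'$, then $m'em$ is idempotent, and its image has Munn tree $g^{-1}T$, where $g=\overline{\tau(m)}$. By cutting a word for $e$ at a suitable place, we can put $g$ within distance $c$ of any prescribed vertex of $T$.

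Do this for an end and for a central vertex of a longest path in $T$. We obtain idempotents of $M$ whose Munn trees $T_1,T_2$ have the same size. The tree $T_1$ has a vertex $g_1$ with $d(1,g_1)\geq n-c$, while $T_2$ lies within distance $(n+1)/2+c$ of $1$. For large $n$ we have $g_1\notin T_2$, so there is also some $g_2\in T_2\setminus T_1$, and $d(g_1,g_2)\geq(n-1)/2-2c$. The gaps between images of idempotents are therefore unbounded, and Theorem~\ref{Thm:one-sided} applies. If the idempotents commute, then it applies to $\tau^{\op}$ as well.
\end{proof}

\begin{corollary}\label{Cor:regular}
Let $M$ be a finitely generated regular monoid of type left- and right-$\FP_2$. Then every homomorphism $\tau\colon M\to\FF_r$ has finite image.
\end{corollary}
\begin{proof}
If $m=mm'm$, then $mm'$ is idempotent and $\lambda(\tau(m))\leq\lambda(\tau(mm'))$. The right-hand side is bounded by Corollary~\ref{Cor:idempotents}(1).
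\end{proof}

For a monoid with an involution the two sides are equivalent. So Corollary~\ref{Cor:regular} excludes $\FP_2$ for every finitely generated regular $\star$-monoid which maps onto $\FF_1$. This covers at once the free inverse monoids of \cite{GS} and the free regular $\star$-monoids of \cite{NB24}, in finite rank. The next two examples show that Corollary~\ref{Cor:idempotents}(1) is sharp.

\begin{example}\label{Ex:one-side}
By Lemma~\ref{Lem:covers}(2), every word $w$ with $\overline w=1$ is idempotent in $U_N$, so $\pi(E(U_N))=E(\FF_r)$. Thus $U_N$ is of type left-$\FP_\infty$ but not right-$\FP_2$, and one cannot conclude failure on both sides in Corollary~\ref{Cor:idempotents}(1). Furthermore, for distinct $x,y\in X$ and all $n\geq1$, the idempotents $x^nyy^{-1}x^{-n}$ and $x^ny^{-1}yx^{-n}$ commute in $U_2$ and have incomparable images. Hence \cite[Theorem~2.2]{NB26} becomes false if $\FF_1$ is simply replaced by $\FF_2$, which is why gaps are needed.
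\end{example}

\begin{example}\label{Ex:not-fg}
Put $u_n=x^ny^{2n}x^n$. Let $M$ have generators $x,y,e_n,f_n$ $(n\geq1)$ and relations
\[
e_nf_n=f_ne_n,\qquad \varepsilon^2=\varepsilon,\qquad \varepsilon u_n=u_n=u_n\varepsilon\qquad(\varepsilon\in\{e_n,f_n\}).
\]
It maps onto $\FF_1$ by $x\mapsto x$, $y\mapsto x^{-1}$, $e_n\mapsto x^nx^{-n}$ and $f_n\mapsto x^{-n}x^n$. Consider derivations $\delta$ from $M$ to a module, that is, maps with $\delta(mm')=\delta(m)+m\delta(m')$. The relation $\varepsilon u_n=u_n$ forces $\delta(\varepsilon)=(1-\varepsilon)\delta(u_n)$. With these values the other relations are respected automatically, since $\varepsilon\delta(\varepsilon)=u_n\delta(\varepsilon)=0$ and both sides of the first relation are sent to $(1-e_nf_n)\delta(u_n)$. So derivations correspond bijectively to arbitrary choices of $\delta(x)$ and $\delta(y)$. Equivalently, the augmentation ideal of $\Z M$ is free on $x-1$ and $y-1$. The presentation is invariant under reversal, so $M$ is of type left- and right-$\FP_\infty$. Thus finite generation cannot be dropped from Corollary~\ref{Cor:idempotents}, nor from \cite[Theorem~2.2]{NB26}.
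\end{example}

We end with the higher-rank form of the question of Cho \& Ru\v{s}kuc which was answered for $r=1$ in \cite{NB26}. The example in the proof is in the spirit of Spehner's work \cite{Spehner} on cancellative presentations of submonoids of free monoids. It also shows that the finitely presented monoid in Theorem~\ref{Thm:two-sided} cannot always be taken to be a quotient of $M$.

\begin{corollary}\label{Cor:submonoids}
For a finitely generated submonoid $M$ of $\FF_r$, each of the following implies the next:
\begin{enumerate}
\item $M$ is finitely presented;
\item $M$ is of type left- or right-$\FP_2$;
\item $E(M)$ is finite.
\end{enumerate}
For $r\geq2$ neither implication can be reversed, and $M$ may fail \textup{(1)} while being of type both left- and right-$\FP_2$.
\end{corollary}
\begin{proof}
The implications follow from \S\ref{Subsec:hom} and Corollary~\ref{Cor:idempotents}(2). Since $\FF_2$ contains free monoids of every finite rank, it suffices to find counterexamples in the free monoid on the symbols $\mathtt0,\dots,\mathtt5$. Let $M$ be generated by
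\begin{align*}
i&=\mathtt{0},& a&=\mathtt{1},& b&=\mathtt{2341},& c&=\mathtt{23},& f&=\mathtt{5},\\
i'&=\mathtt{01234},& a'&=\mathtt{12},& b'&=\mathtt{3412},& c'&=\mathtt{3},& f'&=\mathtt{41235}.
\end{align*}
We claim that $M$ is defined by the relations
\begin{gather}
a'(b')^nc'=ab^nc\qquad(n\geq0),\label{Eq:family}\\
cf'=bcf,\qquad c'f'=b'c'f,\qquad i'a=iab,\qquad i'a'=ia'b'.\label{Eq:four}
\end{gather}
These hold in $M$. Rewriting with them from left to right terminates, because \eqref{Eq:four} lowers the number of letters $i',f'$, while \eqref{Eq:family} preserves that number and lowers the number of letters $a'$. In an irreducible word, no boundary between generators falls inside a factor $\mathtt{34}$ or $\mathtt{41}$ of its value.

Suppose that two distinct irreducible words have the same value. After cancelling a common prefix, their first letters form one of the pairs $\{b,c\}$, $\{b',c'\}$, $\{i,i'\}$, $\{a,a'\}$. The first two pairs put a boundary inside $\mathtt{34}$. For the third, the word beginning with $i$ must begin with $iab$ or $ia'b'$, which puts a boundary of the other word inside $\mathtt{41}$. For the fourth, the word beginning with $a'$ is ahead by the symbol $\mathtt2$. The two words must continue either with $b$ and $b'$, which restores this situation, or with $c$ and $c'$. So one of them has a prefix $a'(b')^nc'$. Each case is a contradiction, proving the claim.

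The only defining relation which can be applied to $ab^nc$ is the $n$th one in \eqref{Eq:family}. No finite subset of the relations therefore defines $M$, and $M$ is not finitely presented. Let $\kappa_n=p_{ab^nc}-p_{a'(b')^nc'}$. Modulo the submodule generated by the cycles of \eqref{Eq:four}, we have
\[
\kappa_{n+1}=p_{ab^{n+1}cf}-p_{a'(b')^{n+1}c'f}\equiv p_{ab^ncf'}-p_{a'(b')^nc'f'}=\kappa_n.
\]
Hence $K_A$ is finitely generated, and $M$ is of type left-$\FP_2$. The mirror-image computation, using $i,i'$ in place of $f,f'$, shows that $M$ is of type right-$\FP_2$.

Finally, let $M_0$ be generated by $a,b,c,a',b',c'$. It has only one idempotent, and by the argument above it is defined by \eqref{Eq:family}. For $m\in M_0$, the only edge labelled $c$ in $m\kappa_k$ is $(mab^k,c)$. The element $ab^n$ is represented by just one word, so this edge can equal $(ab^n,c)$ only if $k=n$. Thus no $\kappa_n$ lies in the $\Z M_0$-submodule generated by the others, and $M_0$ is not of type left-$\FP_2$. Its presentation shows that $M_0\cong M_0^{\op}$, so it is not of type right-$\FP_2$ either.
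\end{proof}

\begin{thebibliography}{MSS15}

\bibitem[BB97]{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem[BS80]{BS} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem[Bro82]{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CR24]{CR} J.~W. Cho and N.~Ru\v{s}kuc, \emph{On finite presentability of subsemigroups of the monogenic free inverse semigroup}, arXiv:2404.05244.

\bibitem[Cor06]{Cornulier} Y.~de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem[Die90]{Diekert} V.~Diekert, \emph{Combinatorics on traces}, Lecture Notes in Computer Science 454, Springer, 1990.

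\bibitem[GT21]{GT} A.~Genevois and R.~Tessera, \emph{A note on morphisms to wreath products}, arXiv:2110.09822.

\bibitem[GS21]{GS} R.~D. Gray and B.~Steinberg, \emph{Free inverse monoids are not $\FP_2$}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021), 1047--1057.

\bibitem[KM16]{KM} P.~H. Kropholler and A.~Martino, \emph{Graph-wreath products and finiteness conditions}, J. Pure Appl. Algebra \textbf{220} (2016), 422--434.

\bibitem[Law98]{Lawson} M.~V. Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem[MSS15]{MSS} S.~Margolis, F.~Saliola, and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.

\bibitem[Mun74]{Munn} W.~D. Munn, \emph{Free inverse semigroups}, Proc. London Math. Soc. (3) \textbf{29} (1974), 385--404.

\bibitem[NB24]{NB24} C.-F. Nyberg-Brodda, \emph{On the growth and integral (co)homology of free regular star-monoids}, arXiv:2408.05986.

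\bibitem[NB26]{NB26} C.-F. Nyberg-Brodda, \emph{On homological finiteness properties and free inverse monoids}, arXiv:2606.30434.

\bibitem[Sch75]{Schein} B.~M. Schein, \emph{Free inverse semigroups are not finitely presentable}, Acta Math. Acad. Sci. Hungar. \textbf{26} (1975), 41--52.

\bibitem[Spe77]{Spehner} J.-C. Spehner, \emph{Pr\'esentations et pr\'esentations simplifiables d'un mono\"{\i}de simplifiable}, Semigroup Forum \textbf{14} (1977), 295--329.

\end{thebibliography}

\end{document}
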